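\documentclass[reqno,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{times,mathptmx}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{ThmIntro}{Theorem}
\newtheorem{RemIntro}[ThmIntro]{Remark}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}[Prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\intd}{\,{\mathrm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The nodal line conjecture for Lane Emden problems]{Lane Emden problems: the nodal line conjecture for large exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subject of this paper is the nodal line of the least energy nodal solutions of
\begin{equation*}
\left\{
\begin{aligned}
-\Delta u&=\abs{u}^{p-1}u,&&\text{ in }\Omega,\\
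u&=0,&&\text{ on }\partial\Omega,
\end{aligned}
\right.
\end{equation*}
where $\Omega$ is an arbitrary bounded domain of $\IR^2$. The nonlinear version of Payne's conjecture asks whether this line has to reach $\partial\Omega$.

First we find an absolute constant $p_0$ such that, for $p\geq p_0$ and for every $\Omega$, both nodal domains reach the boundary and send through it a fixed fraction of the total flux. Then we deduce that, for these exponents, the conjecture is true in all simply connected domains. Finally we show that one hole is enough to make it false, whatever the exponent: for each $q>1$ there is a smooth doubly connected domain in which the nodal line is a closed curve for all $p\geq q$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the sign changing solutions of the Dirichlet problem
\begin{equation*}
\tag{\protect{$\mathcal{P}_p$}}\label{P}
\left\{
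\begin{aligned}
-\Delta u&=\abs{u}^{p-1}u,&&\text{ in }\Omega,\\
u&=0,&&\text{ on }\partial\Omega,
\end{aligned}
\right.
\end{equation*}
with $p>1$ and $\Omega$ a bounded domain of $\IR^2$. Solutions are taken in $H^1_0(\Omega)$, and $\partial\Omega$ is not assumed to be regular unless we say so.

After the work of A.~Castro, J.~Cossio and J.~M.~Neuberger \cite{ccn} and of T.~Bartsch, T.~Weth and M.~Willem \cite{bw,bww}, it is known that the minimum of the energy among sign changing solutions is attained. The minimizers are called \emph{least energy nodal solutions}. They have two nodal domains and are the nonlinear counterpart of the second eigenfunctions of the laplacian. A basic question on their shape is whether the nodal line $NL(u):=\{x\in\Omega:u(x)=0\}$ satisfies
\begin{equation*}
\tag{NL}\label{NL}
\overline{NL(u)}\cap\partial\Omega\neq\emptyset.
\end{equation*}

For second eigenfunctions, \eqref{NL} was conjectured by L.~E.~Payne \cite{payne}. It was proved for convex planar domains by A.~D.~Melas \cite{melas} and G.~Alessandrini \cite{ales}. M.~Hoffmann-Ostenhof, T.~Hoffmann-Ostenhof and N.~Nadirashvili \cite{hhn} found a counterexample with many holes, and P.~Freitas and R.~Leylekian \cite{fl} one with a single hole. Two very recent preprints prove the conjecture for convex domains of any dimension \cite{sun} and for simply connected planar domains \cite{simply}.

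For Problem \eqref{P} much less is known. A.~Aftalion and F.~Pacella \cite{ap} obtained \eqref{NL} in balls and annuli, and V.~Bobkov and S.~Kolonitskii \cite{bk} in Steiner symmetric domains. Without symmetry, the results we are aware of fix the domain first and then let $p$ tend to an end of its range. C.~Grumiau and C.~Troestler \cite{gt} treated smooth convex domains for $p$ close to $1$, and also gave a multiply connected counterexample for such $p$. The limit $p\to+\infty$ in a smooth domain was studied by M.~Grossi, C.~Grumiau and F.~Pacella \cite{ggp}. They showed that $pu_p$ tends to a multiple of the difference of two Green's functions, and deduced that $\partial_\nu u_p$ changes sign for $p$ large. They needed a condition on the heights of the two peaks, which Z.~Chen, Z.~Cheng and H.~Zhao \cite{ccz} later proved to be always satisfied. In all these results the admissible exponents depend on $\Omega$. Thus, as far as we know, there was no exponent $p>1$ for which \eqref{NL} had been established even in all convex domains.

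Here we answer the question for all the exponents above an absolute constant. Let us extend $u$ by zero outside $\Omega$ and define its \emph{boundary flux} as the distribution on $\IR^2$
\[
\sigma_u:=\Delta u+\abs{u}^{p-1}u .
\]
It is a finite signed measure supported on $\partial\Omega$ (see Lemma~\ref{flux}), and it equals $-\partial_\nu u\intd s$ if $\Omega$ is smooth. We denote by $\sigma_u=\sigma_u^+-\sigma_u^-$ its Jordan decomposition. The main result is the following.

\begin{ThmIntro}\label{main}
There are absolute constants $p_0>1$ and $\kappa>0$ such that, for every bounded domain $\Omega\subset\IR^2$, every $p\geq p_0$ and every least energy nodal solution $u$ of \eqref{P},
\begin{equation}\label{mainineq}
\min\bigl\{\sigma_u^+(\partial\Omega),\,\sigma_u^-(\partial\Omega)\bigr\}\geq\kappa\int_\Omega\abs{u}^p .
\end{equation}
In particular, the closure of each of the two nodal domains meets $\partial\Omega$.
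\end{ThmIntro}

Nothing is assumed on the topology of $\Omega$. In the example of \cite{hhn} one nodal domain is relatively compact, so Theorem~\ref{main} has no analogue for eigenfunctions, and by \cite{gt} some lower bound on $p$ is necessary. When there are no holes we obtain the nodal line conjecture.

\begin{ThmIntro}\label{simple}
Let $p\geq p_0$ and let $\Omega\subset\IR^2$ be any bounded simply connected domain. Then the nodal line of every least energy nodal solution of \eqref{P} is a simple $C^1$ arc whose two ends tend to $\partial\Omega$. Hence \eqref{NL} holds.
\end{ThmIntro}

The topological hypothesis cannot be dropped, for any exponent.

\begin{ThmIntro}\label{counter}
For every $q>1$ there is a smooth bounded doubly connected domain $\Omega\subset\IR^2$ such that, for all $p\geq q$, the nodal line of every least energy nodal solution of \eqref{P} is a closed curve contained in $\Omega$, which separates the two components of $\partial\Omega$.
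\end{ThmIntro}

\begin{RemIntro}
In \cite{ggp}, and again in \cite[Section 2]{ccz}, property \eqref{NL} is stated for every smooth bounded domain and $p$ large. By Theorem~\ref{counter}, that statement needs an extra hypothesis, such as the connectedness of $\partial\Omega$. Both proofs infer from the failure of \eqref{NL} that $u$ has one sign near $\partial\Omega$. In our example $u$ is positive near one boundary curve and negative near the other one. This does not affect the change of sign of $\partial_\nu u$ obtained in those papers.
\end{RemIntro}

Theorem~\ref{main} requires an asymptotic analysis in which the domain varies together with $p$. The boundary may then come arbitrarily close to the peaks, and we cannot rely on a limit Green's function or on the Pohozaev identity. The next result is what remains true. We write $u^+:=\max(u,0)$ and $u^-:=\min(u,0)$, and we denote by $\norm{\cdot}_r$ the norm of $L^r(\IR^2)$ and by $\lambda_k(\Omega)$ the Dirichlet eigenvalues of $-\Delta$.

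\begin{ThmIntro}\label{asympt}
Let $\Omega_n\subset\IR^2$ be bounded domains such that $\lambda_1(\Omega_n)$ stays between two positive constants. Let $p_n\to+\infty$, and let $u_n$ be a least energy nodal solution in $\Omega_n$ with exponent $p_n$. Then:
\begin{enumerate}
\item[(i)] $p_n\int\abs{\nabla u_n^\pm}^2\to8\pi e$, \ $\norm{u_n^\pm}_\infty\to\sqrt e$ \ and \ $p_n\int\abs{u_n^\pm}^{p_n}\to8\pi\sqrt e$;
\item[(ii)] there are points $x_n^\pm\in\Omega_n$ and radii $r_n\to0$ such that $p_n\int_{\IR^2\setminus B(x_n^\pm,r_n)}\abs{u_n^\pm}^{p_n}\to0$;
\item[(iii)] $p_nu_n$ is bounded in $L^r(\IR^2)$ for every $r\in(1,+\infty)$, and $\liminf\norm{p_nu_n}_2>0$.
\end{enumerate}
\end{ThmIntro}

In a fixed smooth domain, the limits in (i) go back to X.~Ren and J.~Wei \cite{rw} and to Adimurthi and M.~Grossi \cite{ag} for positive ground states, and to \cite{ggp,ccz} for nodal solutions. See also \cite{wwwz} for the recent blow-up theory of general nodal solutions with bounded energy. Our proof uses no rescaling. It combines three classical tools whose constants do not depend on the domain: the conformal test functions of J.~Hersch \cite{hersch}, the inequality of L.~E.~Payne and M.~E.~Rayner \cite{pr}, and the averaging over translations of E.~H.~Lieb \cite{lieb}. The first two bound the mass of each peak from opposite sides, and they become sharp together as $p\to+\infty$.

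The idea of Theorem~\ref{main} is then the following. By (i) the two peaks have asymptotically the same mass, so a boundary flux of one sign has to be small. In that case $p_nu_n$ is close to the logarithmic potential of two opposite point charges in the whole plane. Such a potential is either zero or not square integrable, and both possibilities contradict (iii).

\begin{RemIntro}
The constant $p_0$ comes from an argument by contradiction and we have not computed it. Whether \eqref{NL} holds in all simply connected domains for $1<p<p_0$ is not settled here, not even for convex domains.
\end{RemIntro}

The paper is organized in this way. Section~2 contains the variational framework and the estimates which hold in every domain. In Section~3 we prove Theorem~\ref{asympt}, and in Section~4 we derive Theorem~\ref{main} and Theorem~\ref{simple}. In Section~5 we construct the domains of Theorem~\ref{counter}. Like the linear counterexamples of \cite{hhn,fl}, they arise from a singular perturbation.

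\section{Variational setting and estimates}

Functions of $H^1_0(\Omega)$ are always extended by zero, and integrals without a specified domain are over $\IR^2$. Solutions of \eqref{P} are bounded and belong to $C^2(\Omega)$. For $v\in H^1_0(\Omega)\setminus\{0\}$ we put
\[
J_p(v):=\left(\frac{\norm{\nabla v}_2^2}{\norm{v}_{p+1}^2}\right)^{\frac{p+1}{p-1}} .
\]
This is the Dirichlet integral of the positive multiple of $v$ which lies on the Nehari manifold $\{\int\abs{\nabla v}^2=\int\abs{v}^{p+1}\}$. The least energy nodal solutions are the minimizers of the energy among the functions whose positive and negative parts both lie on this manifold (see \cite{ccn,bww}). So, if $u$ is one of them,
\begin{equation}\label{min}
J_p(u^+)+J_p(u^-)\leq J_p(v_1)+J_p(v_2)\qquad\text{for all }v_1,v_2\in H^1_0(\Omega)\setminus\{0\}\text{ with }v_1v_2=0 .
\end{equation}
The restriction of $u$ to a nodal domain belongs to $H^1_0(\Omega)$ by \cite{mp}, and it lies on the Nehari manifold. Hence \eqref{min} implies that the sets $\{u>0\}$ and $\{u<0\}$ are connected. For $s>0$, the function $s^{2/(p-1)}u(s\,\cdot)$ is a least energy nodal solution in $s^{-1}\Omega$, and \eqref{mainineq} is invariant under this dilation.

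In this section $u$ is a least energy nodal solution and $w$ is one of the functions $w_+:=u^+$ and $w_-:=-u^-$. We set
\[
E:=\int\abs{\nabla w}^2=\int w^{p+1}=J_p(w),\qquad I:=\int w^p,\qquad m:=\norm{w}_\infty,\qquad\mu(t):=\abs{\{w>t\}},
\]
and we add the index $\pm$ when both functions are involved.

\begin{Lem}\label{flux}
We have $-\Delta w\leq w^p$ in the sense of distributions in $\IR^2$. Moreover $\sigma_u$ is a finite signed measure supported on $\partial\Omega$, with $\sigma_u(\IR^2)=I_+-I_-$. If the closure of $\{u<0\}$ is contained in $\Omega$, then $\sigma_u\geq0$.
\end{Lem}

\begin{proof}
Let $0\leq\varphi\in C^\infty_c(\IR^2)$ and $t>0$. We test the equation with $\varphi\min(w/t,1)$ and discard a nonnegative term. This gives
\[
\int\min(w/t,1)\,\nabla w\cdot\nabla\varphi\leq\int w^p\varphi ,
\]
and the first assertion follows as $t\to0$. So $\Delta w_\pm+w_\pm^p$ are nonnegative measures with compact support and total mass $I_\pm$. Their difference is $\sigma_u$, which vanishes in $\Omega$ and outside $\overline\Omega$. Under the last hypothesis $w_-=0$ near $\partial\Omega$, and there $\sigma_u=\Delta w_++w_+^p\geq0$.
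\end{proof}

The next lemma is the usual description of a planar nodal set with two nodal domains.

\begin{Lem}\label{curve}
The gradient of $u$ does not vanish on $NL(u)$. If $\Omega$ is simply connected, or if $NL(u)$ is compact, then $NL(u)$ is a single $C^1$ curve.
\end{Lem}

\begin{proof}
Assume that $u$ and $\nabla u$ vanish at $x_0$. By \cite{hw}, $u$ is asymptotic at $x_0$ to a homogeneous harmonic polynomial of degree at least $2$. So there are four short segments issuing from $x_0$ on which $u$ has alternating signs. Joining the two positive ones inside $\{u>0\}$, we obtain a Jordan curve which separates the two negative ones. This is impossible because $\{u<0\}$ is connected.

Hence each component of $NL(u)$ is a Jordan curve, or an arc which leaves every compact subset of $\Omega$ at both ends. Under either hypothesis each component separates $\Omega$. Two components would then produce three nodal domains.
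\end{proof}

We now use the minimality of $u$ at the second order.

\begin{Lem}\label{stab}
Let $g$ be a bounded Lipschitz function on $\IR^2$ and $\bar g:=E^{-1}\int gw^{p+1}$. Then
\begin{equation}\label{stability}
(p-1)\int w^{p+1}(g-\bar g)^2\leq\int w^2\abs{\nabla g}^2 .
\end{equation}
Moreover
\begin{equation}\label{hersch}
(p-1)E\leq8\pi m^2 .
\end{equation}
\end{Lem}

\begin{proof}
Put $h:=1+t(g-\bar g)$ and $V:=\int w^{p+1}(g-\bar g)^2$. Testing the equation with $h^2w$ we get
\[
\norm{\nabla(hw)}_2^2=\int h^2w^{p+1}+\int w^2\abs{\nabla h}^2=E+t^2\Bigl(V+\int w^2\abs{\nabla g}^2\Bigr).
\]
On the other hand, as $t\to0$,
\[
\norm{hw}_{p+1}^2=E^{\frac2{p+1}}\bigl(1+pt^2V/E+o(t^2)\bigr).
\]
By \eqref{min} we have $J_p(hw)\geq J_p(w)$, and \eqref{stability} follows.

By Hersch's lemma \cite{hersch}, there is a conformal diffeomorphism $g=(g_1,g_2,g_3)$ of $\IR^2\cup\{\infty\}$ onto the unit sphere such that $\int g_iw^{p+1}=0$ for $i=1,2,3$. Since $\sum g_i^2=1$ and $\sum\int\abs{\nabla g_i}^2=8\pi$, adding the three inequalities \eqref{stability} gives \eqref{hersch}.
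\end{proof}

The following estimates come from the level sets of $w$. The first one is the Payne--Rayner inequality.

\begin{Lem}\label{level}
We have
\begin{equation}\label{PR}
8\pi E\leq(p+1)I^2 .
\end{equation}
If $\lambda_1(\Omega)=1$, then
\begin{equation}\label{decay}
\mu(t)\leq\frac It\quad\text{for }t>0,\qquad\qquad\mu(t)\leq e^{-4\pi(t/I-1)}\quad\text{for }t\geq I .
\end{equation}
In this case $\norm{w}_r\leq C_rI$ for every $r\in(1,+\infty)$, with $C_r$ depending only on $r$.
\end{Lem}

\begin{proof}
Let $I(t):=\int_{\{w>t\}}w^p$. Testing the equation with $(w-t)^+$, we see that $-\frac{\mathrm d}{\mathrm dt}\int_{\{w>t\}}\abs{\nabla w}^2=I(t)$ for a.e.\ $t>0$. As in \cite{talenti}, the coarea formula, the isoperimetric inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{tal}
4\pi\mu(t)\leq-\mu'(t)\,I(t)\qquad\text{for a.e. }t>0 .
\end{equation}
We multiply by $t^p$, use that $I'(t)=t^p\mu'(t)$ a.e., and integrate. Since $I(t)$ is nonincreasing, we obtain $4\pi E/(p+1)\leq I^2/2$, which is \eqref{PR}.

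Now let $\lambda_1(\Omega)=1$. By Poincar\'e's inequality and the equation,
\[
t^2\mu(t)\leq\int\min(w,t)^2\leq\int\abs{\nabla\min(w,t)}^2=\int w^p\min(w,t)\leq tI .
\]
This is the first bound in \eqref{decay}, and it gives $\mu(I)\leq1$. By \eqref{tal}, the nonincreasing function $\log\mu$ has derivative at most $-4\pi/I$ a.e.\ in $(0,m)$, whence the second bound. The last assertion follows from $\norm{w}_r^r=r\int_0^\infty t^{r-1}\mu(t)\intd t$.
\end{proof}

To bound the energy from above we need test functions in a domain about which we know only the first eigenvalue. We adapt Lieb's argument \cite{lieb} to the $L^{p+1}$-norm.

\begin{Lem}\label{lieb}
If $\lambda_1(\Omega)=1$, then for every bounded $\psi\in H^1(\IR^2)\setminus\{0\}$
\begin{equation}\label{upper}
E_++E_-\leq2\left(\frac{\norm{\nabla\psi}_2^2+3\norm{\psi}_2^2}{\norm{\psi}_{p+1}^2}\right)^{\frac{p+1}{p-1}} .
\end{equation}
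\end{Lem}

\begin{proof}
Let $\chi$ be the positive or the negative part of a second eigenfunction of $\Omega$, normalized by $\norm{\chi}_2=1$. It is bounded, and $\norm{\nabla\chi}_2^2=\lambda_2(\Omega)\leq3$ by the inequality of Payne, P\'olya and Weinberger \cite{ppw}. For $y\in\IR^2$ let $v_y:=\chi\,\psi(\cdot-y)\in H^1_0(\Omega)$. Since $\int\psi\nabla\psi=0$,
\[
\int\norm{\nabla v_y}_2^2\intd y=\norm{\nabla\psi}_2^2+\lambda_2(\Omega)\norm{\psi}_2^2 .
\]
Let $\gamma$ be the probability measure proportional to $\abs{\psi}^{p+1}\intd x$. By Jensen's inequality,
\[
\norm{v_y}_{p+1}^2=\norm{\psi}_{p+1}^2\Bigl(\int\abs{\chi(x+y)}^{p+1}\intd\gamma(x)\Bigr)^{\frac2{p+1}}\geq\norm{\psi}_{p+1}^2\int\chi(x+y)^2\intd\gamma(x),
\]
so that $\int\norm{v_y}_{p+1}^2\intd y\geq\norm{\psi}_{p+1}^2$. Hence, for some $y$, we have $v_y\neq0$ and $\norm{\nabla v_y}_2^2/\norm{v_y}_{p+1}^2$ is at most the quotient in \eqref{upper}. The two choices of $\chi$ give two such functions whose product is zero, and we conclude by \eqref{min}.
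\end{proof}

\begin{Prop}\label{bounds}
If $\lambda_1(\Omega)=1$, then
\begin{equation}\label{energy}
E_++E_-\leq2\left(\frac{8\pi e\,(p+4)}{(p+1)^2}\right)^{\frac{p+1}{p-1}},
\end{equation}
\begin{equation}\label{L2}
\norm{u}_2^2\geq\frac{2\min(E_+,E_-)}{3e\,(p+1)} .
\end{equation}
\end{Prop}

\begin{proof}
Let $L:=(p+1)/4$ and $\psi(x):=\min\bigl((\log\frac1{\abs x})^+,L\bigr)$. Then $\norm{\nabla\psi}_2^2=2\pi L$, $\norm{\psi}_2^2\leq\pi/2$ and
\[
\norm{\psi}_{p+1}^2\geq L^2\bigl(\pi e^{-2L}\bigr)^{\frac2{p+1}}\geq L^2/e .
\]
So \eqref{upper} gives \eqref{energy}.

Next, let $w$ be the one of $w_\pm$ with the smaller energy $E$, and take $\psi(x):=w(x/\sqrt e)$. Now \eqref{upper} reads
\[
E^{\frac{p-1}{p+1}}\leq\frac{E+3e\norm{w}_2^2}{(eE)^{\frac2{p+1}}} .
\]
Therefore $3e\norm{w}_2^2\geq(e^{2/(p+1)}-1)E\geq2E/(p+1)$, which implies \eqref{L2}.
\end{proof}

\section{Asymptotic behavior}

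We consider a sequence as in Theorem~\ref{asympt}. Its conclusions are not affected by dilations whose ratio stays between two positive constants, so we may assume that $\lambda_1(\Omega_n)=1$. We omit the index $n$ and keep the notation of Section~2. All the limits are taken as $n\to\infty$, and $C$ denotes positive constants independent of $n$. By \eqref{energy},
\begin{equation}\label{limsup}
\limsup\,p\,(E_++E_-)\leq16\pi e .
\end{equation}

\subsection{Concentration at one point}

From $E\leq m^{p-1}\norm{w}_2^2\leq m^{p-1}E$ we get $m\geq1$. Let us define $\eps$ by
\[
\eps^{-2}:=p\,m^{p-1}\geq p ,
\]
and choose $x_*\in\Omega$ such that $w(x_*)\geq m(1-1/p)$. We set $B:=B(x_*,p^{1/4}\eps)$, a disc of radius at most $p^{-1/4}$.

\begin{Prop}\label{conc}
For $n$ large we have $1\leq m\leq C$ and $1/(2p)\leq E\leq C/p$. Moreover, for every $\eta\in(0,1)$,
\begin{equation}\label{tails}
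\int_{\IR^2\setminus B}w^p=o(1/p),\qquad\qquad\int_{\{w\leq(1-\eta)m\}}w^p=o(1/p).
\end{equation}
\end{Prop}

\begin{proof}
By Lemma~\ref{flux}, the function $w+m^p\abs{x-x_*}^2/4$ is subharmonic in $\IR^2$, and it is continuous at $x_*$. Hence the mean value of $w$ on $B(x_*,\eps)$ is at least
\[
w(x_*)-\frac{m^p\eps^2}{8}\geq m\Bigl(1-\frac9{8p}\Bigr).
\]
By Jensen's inequality, for $n$ large,
\begin{equation}\label{core}
\int_{B(x_*,\eps)}w^{p+1}\geq\frac{\pi m^2}p\Bigl(1-\frac9{8p}\Bigr)^{p+1}\geq\frac{m^2}{2p}.
\end{equation}
Together with \eqref{limsup}, this proves the bounds on $m$ and $E$.

Let $g$ be equal to $1$ in $B(x_*,\eps)$, to $0$ outside $B$, and harmonic in between. Then $\int\abs{\nabla g}^2=8\pi/\log p$. By \eqref{core},
\[
\int w^{p+1}(g-\bar g)^2=\frac1{2E}\iint\bigl(g(x)-g(y)\bigr)^2w(x)^{p+1}w(y)^{p+1}\intd x\intd y\geq\frac{m^2}{2pE}\int_{\IR^2\setminus B}w^{p+1}.
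\]
So \eqref{stability} yields $\int_{\IR^2\setminus B}w^{p+1}\leq CE/\log p=o(1/p)$. Distinguishing the points where $w>1/2$ from the other ones, we obtain
\[
\int_{\IR^2\setminus B}w^p\leq2\int_{\IR^2\setminus B}w^{p+1}+2^{2-p}\norm{w}_2^2=o(1/p).
\]
Finally, the integral of $w^p$ on $B\cap\{w\leq(1-\eta)m\}$ is at most
\[
\abs B\,m^p(1-\eta)^p=\pi m\,p^{-1/2}(1-\eta)^p=o(1/p),
\]
and \eqref{tails} is proved.
\end{proof}

\subsection{$L^\infty$-estimates}

\begin{Prop}\label{height}
We have $pE/m^2\to8\pi$, $pI/m\to8\pi$ and $\liminf m\geq\sqrt e$.
\end{Prop}

\begin{proof}
By \eqref{tails}, for every $\eta\in(0,1)$,
\[
\frac Em\leq I\leq\frac E{(1-\eta)m}+o(1/p).
\]
As $E/m\geq1/(Cp)$, it follows that $I=(1+o(1))E/m$. Then \eqref{PR} gives $pE\geq(8\pi+o(1))m^2$, while \eqref{hersch} gives the opposite inequality. This proves the first two limits.

Now let $t:=(1-\eta)m$, which is larger than $I$ for $n$ large. By \eqref{tails} and \eqref{decay},
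\[
\frac1{Cp}\leq\int_{\{w>t\}}w^p\leq m^p\mu(t)\leq m^p\exp\Bigl(4\pi-\bigl(1-\eta+o(1)\bigr)\frac p2\Bigr).
\]
Taking logarithms and dividing by $p$, we find $\liminf\log m\geq(1-\eta)/2$. Since $\eta$ is arbitrary, the last assertion follows.
\end{proof}

\textit{Proof of Theorem~\ref{asympt}}: By Proposition~\ref{height}, $\liminf pE_\pm\geq8\pi e$. In view of \eqref{limsup}, both $pE_+$ and $pE_-$ tend to $8\pi e$. Proposition~\ref{height} then gives $m_\pm\to\sqrt e$ and $pI_\pm\to8\pi\sqrt e$, which is (i). Assertion (ii) is the first estimate in \eqref{tails}, with $r_n=p_n^{-1/4}$. Assertion (iii) follows from (i), Lemma~\ref{level} and \eqref{L2}.\hfill$\square$

\section{The flux through the boundary}

\textit{Proof of Theorem~\ref{main}}: If \eqref{mainineq} holds for no choice of $p_0$ and $\kappa$, there are bounded domains $\Omega_n$, exponents $p_n\to+\infty$ and least energy nodal solutions $u_n$, with boundary fluxes $\sigma_n$, such that
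\[
\min\bigl\{\sigma_n^+(\IR^2),\sigma_n^-(\IR^2)\bigr\}\leq\frac1n\int\abs{u_n}^{p_n}.
\]
After a dilation we have $\lambda_1(\Omega_n)=1$, and Theorem~\ref{asympt} applies. By (i), the minimum above is $o(1/p_n)$. By (i) and Lemma~\ref{flux}, the difference $\sigma_n^+(\IR^2)-\sigma_n^-(\IR^2)$ is $o(1/p_n)$ as well. Therefore
\begin{equation}\label{small}
p_n\abs{\sigma_n}(\IR^2)\to0 .
\end{equation}

Let $v_n:=p_nu_n/(8\pi\sqrt e)$ and $\hat v_n(\xi):=\int e^{-i\xi\cdot x}v_n(x)\intd x$. We take the Fourier transform of the identity
\[
-\Delta v_n=\frac{p_n}{8\pi\sqrt e}\bigl(\abs{u_n}^{p_n-1}u_n-\sigma_n\bigr)\qquad\text{in }\IR^2 .
\]
By (i), (ii) and \eqref{small},
\begin{equation}\label{fourier}
\abs\xi^2\abs{\hat v_n(\xi)}\leq C\quad\text{in }\IR^2,\qquad\qquad\abs\xi^2\hat v_n(\xi)=e^{-i\xi\cdot x_n^+}-e^{-i\xi\cdot x_n^-}+o(1),
\end{equation}
where the term $o(1)$ is uniform on compact sets.

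We claim that $d_n:=x_n^+-x_n^-$ tends to $0$. Indeed, by (iii), Plancherel's theorem and \eqref{fourier}, there is $C$ such that for every $\delta\in(0,1)$
\begin{equation}\label{dipole}
\limsup_{n\to\infty}\int_{\{\delta<\abs\xi<1\}}\frac{2-2\cos(\xi\cdot d_n)}{\abs\xi^4}\intd\xi\leq C .
\end{equation}
If $\abs{d_n}\to+\infty$ along a subsequence, the integral tends to $2\pi(\delta^{-2}-1)$ by the Riemann--Lebesgue lemma. If $d_n\to d\neq0$ along a subsequence, it tends to a quantity which is asymptotic to $\pi\abs d^2\log(1/\delta)$ as $\delta\to0$. In both cases \eqref{dipole} fails for $\delta$ small, and the claim is proved.

By the claim and \eqref{fourier}, $\hat v_n\to0$ uniformly on each annulus $\{\delta\leq\abs\xi\leq R\}$. The first estimate in \eqref{fourier} gives
\[
\int_{\{\abs\xi>R\}}\abs{\hat v_n}^2\leq\frac C{R^2}.
\]
By (iii) and the Hausdorff--Young inequality, $\norm{\hat v_n}_3\leq C\norm{v_n}_{3/2}\leq C$. So, by H\"older's inequality,
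\[
\int_{\{\abs\xi<\delta\}}\abs{\hat v_n}^2\leq C\delta^{2/3}.
\]
Since $\delta$ and $R$ are arbitrary, $\norm{v_n}_2\to0$. This contradicts (iii) and proves \eqref{mainineq}.

The last assertion of the theorem follows from \eqref{mainineq} and Lemma~\ref{flux}, applied to $u$ and to $-u$.\hfill$\square$

\medskip

\textit{Proof of Theorem~\ref{simple}}: By Lemma~\ref{curve}, $NL(u)$ is a single $C^1$ curve. If it were a Jordan curve, its interior would be contained in the simply connected domain $\Omega$. It would then be a nodal domain whose closure does not meet $\partial\Omega$, against Theorem~\ref{main}. So $NL(u)$ is an arc which leaves every compact subset of $\Omega$ at both ends.\hfill$\square$

\section{Green's functions and closed nodal lines}

The domains of Theorem~\ref{counter} consist of a thin annulus and of two equal discs, attached to it on opposite sides through two small openings. A least energy nodal solution has one peak in each disc. We adjust the openings so that what leaks from the two peaks into the annulus is balanced.

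\subsection{Construction of the domains}

We identify $\IR^2$ with $\mathbb C$ and fix $b:=11/10$. Let
\[
\A:=\{1<\abs x<b\},\qquad c_+:=b+\tfrac12,\qquad c_-:=\tfrac12,\qquad B_\pm:=B(c_\pm,\tfrac12),\qquad\Omega_0:=\A\cup B_+\cup B_- .
\]
The three components of $\Omega_0$ are disjoint, and $\abs\A<\abs{B_\pm}$. The discs $B_+$ and $B_-$ touch $\partial\A$ at the points $a_+:=b$ and $a_-:=1$.

Near each of these points the complement of $\Omega_0$ consists of two cusps. Cutting off the tips of the cusps and rounding what remains, we obtain for $0<s,t<1/100$ smooth doubly connected domains $\Omega(s,t)$ such that
\[
\Omega_0\subset\Omega(s,t)\subset\Omega_0\cup B(a_+,s)\cup B(a_-,t)\subset B(0,3).
\]
We do this in such a way that the outer boundary curve depends only on $s$, the inner one only on $t$, and both depend smoothly on their parameter. Green's functions are extended by zero. Those of the domains $\Omega(s,t)$ are bounded above by that of $B(0,3)$.

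Let $x_0:=-\sqrt b$. We denote by $P_\pm$ the Poisson kernel of $B_\pm$ with pole at $a_\pm$, normalized by $P_\pm(c_\pm)=1$. We denote by $K_\pm$ the Poisson kernel of $\A$ with pole at $a_\pm$, normalized by $K_\pm(x_0)=1$. The inversion $x\mapsto b/\bar x$ maps $\A$ onto itself, exchanges $a_+$ and $a_-$, and fixes every point of the circle $\{\abs x=\sqrt b\}$. Hence it exchanges $K_+$ and $K_-$, and $K_+=K_-$ on that circle. In $\{\sqrt b<\abs x<b\}$ the harmonic function $K_+-K_-$ is bounded below, is not bounded above, and vanishes at all boundary points except $a_+$. By the maximum principle and the symmetry,
\begin{equation}\label{signK}
K_+>K_-\quad\text{for }\sqrt b<\abs x<b,\qquad\qquad K_+<K_-\quad\text{for }1<\abs x<\sqrt b .
\end{equation}

\begin{Lem}\label{green}
There are $s_n,t_n\to0$ such that the Green's functions $G_n$ of $\Omega_n:=\Omega(s_n,t_n)$ satisfy
\[
\tau_n:=G_n(x_0,c_+)=G_n(x_0,c_-).
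\]
Moreover, as $n\to\infty$:
\begin{enumerate}
\item[(a)] $G_n(x,y)/G_n(x,c_\pm)\to P_\pm(y)$, uniformly for $x\in\A$ and $y$ in compact subsets of $B_\pm$;
\item[(b)] $G_n(\cdot,c_\pm)/\tau_n\to K_\pm$ locally uniformly in $\A$;
\item[(c)] for each $x\in\Omega_0$, $G_n(x,\cdot)-G_0(x,\cdot)\to0$ uniformly, where $G_0$ is the Green's function of $\Omega_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Fix $\delta\in(0,1/100)$ and let $G$ be the Green's function of $\Omega(s,\delta)$. In $B_+$ the function $G(x_0,\cdot)$ is harmonic and bounded independently of $s$, and it vanishes on $\partial B_+\setminus B(a_+,s)$. So $G(x_0,c_+)\to0$ as $s\to0$. On the other hand, $G(x_0,c_-)$ is bounded below by the Green's function of the domain $\Omega(s,\delta)\cap B(0,b)$, which does not depend on $s$. Thus $G(x_0,c_+)<G(x_0,c_-)$ for $s$ small. In the same way, the opposite inequality holds in $\Omega(\delta,t)$ for $t$ small. By continuity, equality holds for some $(s,t)\in(0,\delta]^2$. Letting $\delta\to0$ we obtain the sequence.

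For $x\in\A$, the function $G_n(x,\cdot)$ is positive and harmonic in $B_\pm$. It vanishes on $\partial B_\pm$ outside an arc which shrinks to $a_\pm$. So (a) follows from the Poisson formula.

By Harnack's inequality, $h_n:=G_n(\cdot,c_+)/\tau_n$ is uniformly bounded on the circle $\{\abs x=\sqrt b\}$. By the maximum principle it is uniformly bounded in $\Omega_n\cap B(0,\sqrt b)$. Now $h_n$ vanishes on $\partial\A$ outside two arcs which shrink to $a_+$ and to $a_-$. In the Poisson formula for $\A$, the contribution of the second arc tends to zero locally uniformly, because $h_n$ is bounded there. Since $h_n(x_0)=1$, we get $h_n\to K_+$. The other case of (b) is analogous.

Finally, fix $x\in\Omega_0$. The functions $G_n(x,\cdot)$ are uniformly bounded near $a_\pm$. Every circle centered at $a_\pm$ with radius between $\max(s_n,t_n)$ and $1/20$ meets the complement of $\Omega_n$. By Beurling's estimate (see \cite[Chapter III]{gm}), $G_n(x,\cdot)\to0$ uniformly on $B(a_+,s_n)\cup B(a_-,t_n)$, and hence on $\IR^2\setminus\Omega_0$. As $G_n(x,\cdot)-G_0(x,\cdot)$ is harmonic in $\Omega_0$, (c) follows from the maximum principle.
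\end{proof}

\subsection{Location of the peaks}

Let $q>1$, let $p_n\geq q$, and let $u_n$ be a least energy nodal solution in $\Omega_n$ with exponent $p_n$. For $0<r<1/2$ we put
\[
F_r:=\overline{B(c_+,r)}\cup\overline{B(c_-,r)},\qquad f_n:=\abs{u_n}^{p_n-1}u_n,\qquad M_n:=\frac12\int\abs{f_n},\qquad\eta_n(r):=\sup_{\Omega_n\setminus F_r}\abs{u_n}^{p_n-1}.
\]
We denote by $c_p(R)$ the minimum of $J_p$ in a disc of radius $R$, so that $c_p(R)=R^{-4/(p-1)}c_p(1)$. Since $B_\pm\subset\Omega_n$, \eqref{min} gives
\begin{equation}\label{twodiscs}
J_{p_n}(u_n^+)+J_{p_n}(u_n^-)\leq2c_{p_n}(1/2).
\end{equation}

\begin{Prop}\label{location}
Up to a subsequence and to a change of sign of $u_n$, the measures $\abs{f_n^\pm}/M_n$ converge weakly to probability measures $\nu_\pm$ on $B_\pm$. Each $\nu_\pm$ is either the Dirac mass at $c_\pm$ or has a density which is radial about $c_\pm$. Moreover
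\begin{equation}\label{eta}
\lim_{r\to1/2}\ \limsup_{n\to\infty}\ \eta_n(r)=0 .
\end{equation}
\end{Prop}

\begin{proof}
We may assume that $p_n\to p\in[q,+\infty]$.

\emph{Case 1: $p<+\infty$.} Let $U_\pm$ be the positive solution with exponent $p$ in $B_\pm$. It is unique and radial by \cite{gnn}, and $J_p(U_\pm)=c_p(1/2)$. By Schwarz symmetrization, $J_p>c_p(1/2)$ on $H^1_0(\A)\setminus\{0\}$. If $v\in H^1_0(\Omega_0)$, then $\norm{v}_{p+1}^2$ is at most the sum of the corresponding quantities for the three restrictions of $v$, with strict inequality when two of them are nonzero. Hence $J_p\geq c_p(1/2)$ on $H^1_0(\Omega_0)\setminus\{0\}$, with equality only at the multiples of $U_+$ and of $U_-$.

By \eqref{twodiscs}, $u_n$ is bounded in $H^1_0(B(0,3))$. By Green's formula it is then bounded in $L^\infty$. So, up to a subsequence, $u_n\to u$ weakly in $H^1$ and strongly in every $L^r$ with $r<\infty$. If $\zeta$ is a smooth function vanishing near $a_\pm$, then $\zeta u_n\in H^1_0(\Omega_0)$ for $n$ large, and thus $\zeta u\in H^1_0(\Omega_0)$. Since $u$ is bounded and points have zero capacity, $u\in H^1_0(\Omega_0)$.

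By Sobolev's inequality in $B(0,3)$, the quantities $\int\abs{u_n^\pm}^{p_n+1}=J_{p_n}(u_n^\pm)$ are bounded away from zero. Hence $u^\pm\neq0$ and
\[
c_p(1/2)\leq J_p(u^\pm)\leq\liminf J_{p_n}(u_n^\pm).
\]
By \eqref{twodiscs} these are equalities, and $\int\abs{u^\pm}^{p+1}=c_p(1/2)$. Therefore $u=U_+-U_-$ up to the sign. This gives the convergence of the measures, with $\nu_\pm$ proportional to $U_\pm^p\intd x$.

By Lemma~\ref{flux}, $-\Delta\abs{u_n}\leq C$ in $\IR^2$. So, for every $\rho>0$, $\abs{u_n(x)}$ is at most the mean value of $\abs{u_n}$ on $B(x,\rho)$ plus $C\rho^2$. As $u_n\to u$ in $L^1$ and $u$ is uniformly continuous, $\limsup_n\sup_x(\abs{u_n}-\abs u)\leq0$. This proves \eqref{eta}.

\emph{Case 2: $p=+\infty$.} Theorem~\ref{asympt} applies to the domains $\Omega_n$. Up to a subsequence, $x_n^\pm\to x^\pm\in\overline{\Omega_0}$ and $\abs{f_n^\pm}/M_n$ tends to the Dirac mass at $x^\pm$. Moreover $p_nM_n\to8\pi\sqrt e$, and $\abs{u_n}\leq2$ for $n$ large.

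We first show that $u_n\to0$ uniformly at distance at least $2\rho$ from $x^+$ and $x^-$, for every $\rho>0$. At such a point $x$ we write
\[
\abs{u_n(x)}\leq\frac1{2\pi}\int\log\frac6{\abs{x-y}}\,\abs{f_n(y)}\intd y .
\]
The region $\abs{x-y}\geq\rho$ contributes $O(1/p_n)$. The region $e^{-p_n}\leq\abs{x-y}<\rho$ contributes $O(p_n)\,o(1/p_n)$, by Theorem~\ref{asympt}(ii). The remaining disc contributes $O(2^{p_n}p_ne^{-2p_n})$. This proves the uniform convergence. It follows that $f_n/M_n\to0$ uniformly away from $x^\pm$. By Green's formula and Lemma~\ref{green}(c),
\begin{equation}\label{limit}
u_n/M_n\to v:=G_0(\cdot,x^+)-G_0(\cdot,x^-)\qquad\text{pointwise in }\Omega_0\setminus\{x^+,x^-\}.
\end{equation}

It remains to prove that $\{x^+,x^-\}=\{c_+,c_-\}$. We use the notation of Section~2 for $u_n$, omitting the index $n$. Define $\rho$ and $R$ by
\[
\pi\rho^2:=\mu(I),\qquad R:=e^{2\pi}\rho .
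\]
Let $\tilde w\in H^1_0(B(0,R))$ be equal to the Schwarz symmetrization of $w$ in $B(0,\rho)$, and to $\frac I{2\pi}\log(R/\abs x)$ for $\rho\leq\abs x\leq R$. The Dirichlet integral of $\tilde w$ on this annulus is $I^2$. Since $I\to0$, we have $\int_{\{w\leq I\}}w^p\leq I^{p-2}\norm{w}_2^2=o(I)$, and therefore
\[
\int_{\{w\leq I\}}\abs{\nabla w}^2=\int w^p\min(w,I)=(1+o(1))I^2,\qquad\qquad\int_{\{w\leq I\}}w^{p+1}=o(I^2).
\]
By the P\'olya--Szeg\H o inequality, $\norm{\nabla\tilde w}_2^2\leq E+o(I^2)$. Also $\norm{\tilde w}_{p+1}^{p+1}\geq E-o(I^2)$. As $I^2/E=O(1/p)$, we obtain
\[
c_p(R)\leq J_p(\tilde w)\leq E\bigl(1+o(1/p)\bigr).
\]
We add these inequalities for $w_+$ and $w_-$ and use \eqref{twodiscs}. This gives
\[
2\,(4R_+R_-)^{-\frac2{p-1}}\leq(2R_+)^{-\frac4{p-1}}+(2R_-)^{-\frac4{p-1}}\leq2+o(1/p),
\]
that is,
\begin{equation}\label{radii}
\liminf R_+R_-\geq1/4 .
\end{equation}

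On the other hand, $I_\pm/M_n\to1$ and $\abs{\Omega_n\setminus\Omega_0}\to0$. So \eqref{limit} and Fatou's lemma give
\begin{equation}\label{areas}
\limsup\pi R_\pm^2\leq e^{4\pi}\abs{\{\pm v\geq1\}}\leq e^{4\pi}\abs{\{G_0(\cdot,x^\pm)\geq1\}} .
\end{equation}
Let us estimate $\Theta(y):=e^{4\pi}\abs{\{G_0(\cdot,y)\geq1\}}$ for $y\in\overline{\Omega_0}$. If $y\in\partial\Omega_0$, then $\Theta(y)=0$. If $y\in\A$, then $\Theta(y)\leq\abs\A<\pi/4$, because the distribution function of $G_0(\cdot,y)$ satisfies \eqref{tal} with $1$ in place of $I(t)$. If $y\in B_\pm$ and $\alpha:=2\abs{y-c_\pm}$, the explicit form of the Green's function of a disc gives
\[
\Theta(y)=\frac\pi4\left(\frac{1-\alpha^2}{1-\alpha^2e^{-4\pi}}\right)^2 .
\]
So $\Theta\leq\pi/4$, with equality only at $c_+$ and $c_-$. By \eqref{radii} and \eqref{areas}, each of $x^+$ and $x^-$ is one of these two points, and $v\not\equiv0$. Hence $x^+\neq x^-$. Changing the sign of $u_n$ if necessary, we have $x^\pm=c_\pm$. Then $\eta_n(r)\to0$ for every $r$, and the proof is complete.
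\end{proof}

\subsection{The solution inside the annulus}

We will use the following theorem of M.~Cranston and T.~R.~McConnell \cite{cm}. There is an absolute constant $c$ such that
\[
\int_DG_D(x,y)h(y)\intd y\leq c\,\abs D\,h(x),\qquad x\in D,
\]
for every planar domain $D$ of finite area, with Green's function $G_D$, and every positive harmonic function $h$ in $D$. Let us write $G_n[f]:=\int G_n(\cdot,y)f(y)\intd y$. We apply the theorem in $\Omega_n\setminus\{z\}$ to $h=G_n(\cdot,z)$ and integrate with respect to $z$. This gives a constant $C_0$, independent of $n$, such that
\begin{equation}\label{CM}
G_n\bigl[G_n[f]\bigr]\leq C_0\,G_n[f]\qquad\text{for every bounded }f\geq0 .
\end{equation}

\begin{Prop}\label{annulus}
Along the subsequence of Proposition~\ref{location}, $u_n/(M_n\tau_n)\to K_+-K_-$ locally uniformly in $\A$.
\end{Prop}

\begin{proof}
By \eqref{eta}, we have $C_0\eta_n(r)\leq1/2$ for $r$ close to $1/2$ and $n$ large. Let
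\[
Z_n:=G_n\bigl[\mathbf 1_{F_r}\abs{f_n}\bigr],\qquad\qquad Y_n:=G_n\bigl[\mathbf 1_{\Omega_n\setminus F_r}\abs{f_n}\bigr].
\]
Then $\abs{u_n}\leq Z_n+Y_n=G_n[\abs{f_n}]$. By \eqref{CM},
\[
Y_n\leq\eta_n(r)\,G_n\bigl[\abs{u_n}\bigr]\leq C_0\eta_n(r)\,(Z_n+Y_n).
\]
Hence
\begin{equation}\label{error}
\bigl\lvert u_n-G_n[\mathbf 1_{F_r}f_n]\bigr\rvert\leq Y_n\leq2C_0\eta_n(r)\,Z_n .
\end{equation}
Since $\nu_\pm$ is radial and $P_\pm$ is harmonic, $\int_{F_r\cap B_\pm}P_\pm\intd\nu_\pm=\nu_\pm(F_r)$. By Proposition~\ref{location} and Lemma~\ref{green}(a),(b), we have locally uniformly in $\A$
\[
\frac{G_n[\mathbf 1_{F_r}f_n]}{M_n\tau_n}\to\nu_+(F_r)K_+-\nu_-(F_r)K_-,\qquad\qquad\frac{Z_n}{M_n\tau_n}\to\nu_+(F_r)K_++\nu_-(F_r)K_- .
\]
We divide \eqref{error} by $M_n\tau_n$, let $n\to\infty$, and then let $r\to1/2$. As $\nu_\pm(F_r)\to1$, the assertion follows from \eqref{eta}.
\end{proof}

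\textit{Proof of Theorem~\ref{counter}}: We show that $\Omega=\Omega_n$ has the required property for all large $n$. If not, along a subsequence there are exponents $p_n\geq q$ and least energy nodal solutions $u_n$ in $\Omega_n$ for which the conclusion fails. We pass to the subsequence and to the sign given by Proposition~\ref{location}. By Proposition~\ref{annulus} and \eqref{signK}, for $n$ large,
\[
u_n>0\quad\text{on }\{\abs x=b^{3/4}\},\qquad\qquad u_n<0\quad\text{on }\{\abs x=b^{1/4}\}.
\]
The set $\{u_n<0\}$ is connected, contains the second circle and avoids the first one. So it is contained in $\{\abs x<b^{3/4}\}$. In the same way, $\{u_n>0\}\subset\{\abs x>b^{1/4}\}$. By Lemma~\ref{curve}, $u_n$ takes both signs near each of its zeros in $\Omega_n$. Therefore $NL(u_n)$ is a compact subset of $\{b^{1/4}<\abs x<b^{3/4}\}$, and by the same lemma it is a single closed curve. It separates the two circles, and hence the two components of $\partial\Omega_n$. This contradicts the choice of $u_n$.\hfill$\square$

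\end{document}
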